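# A Short Proof that Undirected Shortest Paths Take $O(m\sqrt{\log n})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadria and Roditty showed that single-source shortest paths in an undirected graph with non-negative real weights can be computed, with high probability, in $O(m\sqrt{\log n}\,(\log\log n\,\log\log\log n)^{1/4})$ time. We give a short, self-contained proof of a stronger statement: $O(m\sqrt{\log n})$ time suffices, deterministically. The proof consists of three elementary lemmas. The only result used without proof is the running time of Fibonacci heaps.

## 1. Introduction

We study single-source shortest paths (SSSP) in a connected undirected graph with $n$ vertices, $m$ edges and non-negative real weights. We use the comparison-addition model: weights may only be added and compared, at unit cost, while vertex names, counters and addresses are ordinary $O(\log n)$-bit words.

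### Previous results

Dijkstra's algorithm with Fibonacci heaps takes $O(m+n\log n)$ time [FT87]. Duan, Mao, Shu and Yin [DMSY23] improved this on sparse graphs with their randomized *Bundle Dijkstra* algorithm, which takes $O(m\sqrt{\log n\log\log n})$ time. Yan [Yan25] derandomized it. The same bound was later reached for directed graphs by a recursive algorithm [DMMSY25, DMSY26]. Kadria and Roditty combined the two lines of work to prove the following.

> **Theorem A** [KR26]. There is a randomized algorithm for undirected SSSP that, with high probability, runs in time $O(m\log^{1/2}n\,(\log\log n)^{1/4}(\log\log\log n)^{1/4})$.

Two improvements have appeared since. Grishin and Zabokritskiy [GZ26] give a deterministic $O(n\sqrt{\log n}\,(\log\log n)^{1/4})$ bound for directed graphs with $m=O(n)$. Gholami and Hajiaghayi [GH26] give *expected* time $O(m+n\log\log\log n)$ for undirected graphs. Their bound is much smaller than ours. It comes from a long construction involving spanning-tree decompositions, sampled distance estimates and a component hierarchy. Our aim is simplicity.

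### What is new

> **Theorem 1.** There is a deterministic algorithm for undirected SSSP with non-negative real weights that runs in $O(m\sqrt{\log n})$ worst-case time in the comparison-addition model.

Theorem 1 implies Theorem A. To our knowledge it is also the best deterministic bound for sparse undirected graphs.

As in [DMSY23] and [KR26], we grow a ball around every vertex until it contains a *center*, and then run a search that keeps only the centers in a heap. The table shows what replaces each part of the proof of Theorem A.

| Task | In [KR26] | Here |
|---|---|---|
| Final search | Bundle Dijkstra, cited from [DMSY23] | A two-case argument (Lemma 1) |
| Ball radii | A separate Bellman–Ford stage | Not needed |
| Balls | The recursive directed algorithm, cited from [DMSY26], inside a search over two parameters | One stack per vertex (Lemma 2) |
| Size bounds | Sampling, and concentration for dependent variables | Double counting (Lemma 3) |

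The three lemmas build on earlier ideas, and all three are proved in full.

* Lemma 1 is a streamlined Bundle Dijkstra [DMSY23]. It has no recursive relaxations, and it allows any vertex of a ball to be its center.
* Lemma 2 uses the Report-and-Run procedure of Kawarabayashi and Kohara [KK26] and follows their analysis (see also [KKM26] and the precursor [BG17]). They find the $k$ nearest vertices of every vertex of a bounded-degree graph in $O(nk)$ time. That statement does not suffice here: the standard bound for hitting balls of a common size $k$ is $O(n\log k/k)$ centers, which costs a factor $\sqrt{\log\log n}$. We observe that the procedure remains correct when balls stop at centers at different times, and that its cost is then the total size of the balls.
* Lemma 3 uses Yan's idea [Yan25] of choosing centers while the balls grow. We replace the greedy hitting-set computation by a new one-line threshold rule.

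Lemmas 2 and 3 also give the linear-time ball construction and the fast deterministic choice of centers that [KR26] ask for.

## 2. Setup

Let $s$ be the source. We may assume that the graph is simple and has at least one edge. We make two standard changes in $O(m)$ time.

1. Replace each vertex of degree $g$ by a path of $g$ copies joined by edges of weight $0$, and attach one original edge to each copy. Any copy of $s$ serves as the source. Distances are preserved.
2. Replace each weight $w$ by the pair $(w,1)$. Pairs are added coordinatewise and compared lexicographically. The first coordinate of a new distance is the old distance, and every edge now has strictly positive weight. We continue to write weights as single symbols.

We now have a connected graph on $V=\{1,\dots,N\}$, where $N=2m$, with **maximum degree at most 3** and **positive weights** $w(x,y)$. Let $d$ denote its distance function, and put $w(x,x)=0$.

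Each vertex $v$ orders $V$ by distance, breaking ties by name:
$$x\prec_v y\iff (d(v,x),x)<(d(v,y),y)\quad\text{lexicographically}.$$
A **ball** of $v$ is a non-empty initial segment $L_v$ of this order. It is stored as a sorted list, together with the distances $d(v,x)$ for $x\in L_v$. Its first element is $v$.

We will compute, for every $v$, a ball $L_v$ and a **center** $c(v)\in L_v$. Write
$$C=\{c(v):v\in V\},\qquad \Lambda=\sum_{v\in V}|L_v|.$$

We use a Fibonacci heap [FT87]. On at most $N$ items, it supports insert and decrease-key in $O(1)$ amortized time and delete-min in $O(\log N)$ amortized time, using only comparisons of keys.

## 3. From balls to distances

**Lemma 1.** *Given a ball $L_v$ and a center $c(v)\in L_v$ for every $v$, all distances from $s$ can be computed in $O(\Lambda+|C|\log N)$ time.*

*Proof.* Keep a label $D[z]$ for each vertex $z$, initially $\infty$. Put the centers in a Fibonacci heap keyed by $D$, and run Search.

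```
Announce(y, a):
    for each z in L_y:  D[z] ← min(D[z], a + d(y,z))

Search:
    Announce(s, 0)
    while the heap is not empty:
        remove a center c with smallest label D[c]
        for each v with c(v) = c:
            δ(v) ← min { D[x] + w(x,z) + d(z,v) :
                         z in L_v, and x = z or x is a neighbor of z }
            for each neighbor y of v:  Announce(y, δ(v) + w(v,y))
```

Each vertex is announced at most four times, and the minimum defining $\delta(v)$ has at most $4|L_v|$ terms. There are $O(\Lambda)$ decrease-keys and $|C|$ delete-mins. This gives the time bound.

We claim that $\delta(v)=d(s,v)$ for all $v$. Every finite value of $D[v]$ or $\delta(v)$ is the weight of a walk from $s$ to $v$, so $\delta(v)\ge d(s,v)$. We prove the reverse inequality by induction on the iterations of the while loop.

Fix $v$ and a shortest path $P$ from $s$ to $v$. Consider the moment just before $c(v)$ is removed. Let $y$ be the first vertex of $P$ whose center is still in the heap; it exists because $v$ is such a vertex. The call $\mathrm{Announce}(y,d(s,y))$ has already been made: at the start if $y=s$, and otherwise, by induction, by the predecessor of $y$ on $P$. Labels never increase, so from this moment on
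$$D[x]\le d(s,y)+d(y,x)\qquad\text{for all }x\in L_y. \tag{1}$$
For any vertex $u$, write $r(u)=d(u,c(u))$. Every vertex at distance less than $r(u)$ from $u$ lies in $L_u$.

*Case 1: $d(y,v)\ge r(y)+r(v)$.* When $c(v)$ is removed, $D[c(v)]\le D[c(y)]\le d(s,y)+r(y)$ by (1). The term $x=z=c(v)$ therefore gives
$$\delta(v)\le d(s,y)+r(y)+r(v)\le d(s,y)+d(y,v)=d(s,v).$$

*Case 2: $d(y,v)<r(y)+r(v)$.* Let $P'$ be the part of $P$ from $y$ to $v$. Each vertex $p$ of $P'$ has $d(y,p)+d(p,v)=d(y,v)$, so $d(y,p)<r(y)$ or $d(p,v)<r(v)$. Since the graph is undirected, $p\in L_y\cup L_v$.

Let $z$ be the first vertex of $P'$ in $L_v$. Let $x$ be its predecessor on $P'$, or $x=y$ if $z=y$. Then $x\in L_y$, and (1) gives
$$\delta(v)\le d(s,y)+d(y,x)+w(x,z)+d(z,v)=d(s,v).\qquad\blacksquare$$

## 4. Growing balls without heaps

We run Dijkstra's algorithm from all vertices in lockstep. No heaps are needed, because each search can learn its next vertex from a neighboring search.

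Each ball is *live* or *stopped*, and a stopped ball stays stopped. Initially every $L_v=(v)$ is live. Each vertex $v$ keeps Dijkstra's tentative distances
$$\lambda_v(x)=\min\{d(v,y)+w(y,x): y\in L_v\text{ is a neighbor of }x\},$$
where $\min\emptyset=\infty$. It also keeps a stack $Q_v$ of pairs (weight, vertex), initially empty. Pairs are compared lexicographically. The vertex in the top pair is the *top vertex*.

```
Offer(v, x):
    if L_v is live, x is not in L_v, λ_v(x) < ∞,
       and (Q_v is empty or (λ_v(x), x) < top of Q_v):
        push (λ_v(x), x) on Q_v
        for each neighbor u of v:  Offer(u, x)

Grow:
  1. for each live L_v and each neighbor u of v:
        if L_u has a vertex outside L_v:  Offer(v, the first such vertex)
        else if Q_u is not empty:         Offer(v, the top vertex of Q_u)
  2. for each live L_v:
        let (a, t) be the top of Q_v
        append t to L_v with distance a, and update λ_v at the neighbors of t
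        while Q_v is not empty and its top vertex is in L_v:  pop Q_v
```

**Lemma 2.** *Suppose Grow is called repeatedly while some ball is live, and balls may be stopped between calls. Assume that at the start of every call*

> $(*)$ *no live ball equals $V$, and no stopped ball is a subset of a live ball.*

*Then every call appends to each live $L_v$ the next vertex in the order $\prec_v$, with its correct distance. The total time is $O(\Lambda)$, where $\Lambda$ is the final total size of the balls.*

*Proof.* **Correctness.** Consider one call, and assume that the earlier calls were correct. All live balls then have the same size. For live $L_v$, let $t_v$ be the $\prec_v$-first vertex outside $L_v$. We must show that step 1 ends with $(d(v,t_v),t_v)$ on top of $Q_v$.

The predecessor of $t_v$ on a shortest path from $v$ is strictly closer to $v$, so it lies in $L_v$. Hence $\lambda_v(t_v)=d(v,t_v)$. Throughout step 1, the top pair $(a,x)$ of $Q_v$, if there is one, has $x\notin L_v$ and $a\ge d(v,x)$. It is therefore at least $(d(v,t_v),t_v)$. So once $\mathrm{Offer}(v,t_v)$ is called, the desired pair is on top, and it stays there until step 1 ends.

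We show by induction on $d(v,t_v)$ that this call is made. Put $t=t_v$, and let $u$ be the vertex after $v$ on a shortest path from $v$ to $t$ (possibly $u=t$). If $x\prec_u t$, then
$$(d(v,x),x)\le(w(v,u)+d(u,x),\,x)<(w(v,u)+d(u,t),\,t)=(d(v,t),t),$$
so $x\in L_v$. Thus $t$ is also the $\prec_u$-first vertex outside $L_v$. There are two cases.

* If $L_u\not\subseteq L_v$, then $t$ is the first vertex of $L_u$ outside $L_v$, and step 1 calls $\mathrm{Offer}(v,t)$.
* If $L_u\subseteq L_v$, then $L_u$ is live by $(*)$. The two balls have equal size, so they are equal as sets, and $t_u=t$. Since $d(u,t)<d(v,t)$, by induction step 1 ends with $(d(u,t),t)$ on top of $Q_u$. If this pair was pushed during step 1, the push was followed by $\mathrm{Offer}(v,t)$. Otherwise it was on top throughout step 1, which then called $\mathrm{Offer}(v,t)$ directly.

**Time.** Here $|L_v|$ denotes the final size of $L_v$. Every pair pushed on $Q_v$ has the form $(d(v,y)+w(y,x),x)$, with $y\in L_v$ and $x$ a neighbor of $y$. There are at most $3|L_v|$ such pairs. None is pushed twice. While a pair is on the stack, the top is no larger than it, and after it is popped, its vertex is in $L_v$. So there are at most $3\Lambda$ pushes in all, and each causes at most three offers and one pop.

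To find the first vertex of $L_u$ outside $L_v$, vertex $v$ keeps a pointer into $L_u$. The pointer only moves forward, and only past members of $L_v$, so it moves at most $|L_v|$ times. We keep the live balls in a linked list, so the remaining work is $O(1)$ per live ball per call. The ball $L_v$ is live in $|L_v|-1$ calls. Altogether there are $O(\Lambda)$ steps.

Each step takes constant time if we store $\lambda_v(x)$ and the flag "$x\in L_v$" in a table indexed by $(v,x)$. The table need not be initialized [AHU74, Exercise 2.12]. Keep the entries written so far in an array, each tagged with its index $(v,x)$, and let table cell $(v,x)$ point into that array. A cell counts as written only if it points to an existing entry with the matching tag. $\blacksquare$

## 5. Choosing the centers

Fix an integer $K$ with $2\le K\le N$, to be thought of as the price of a center. Number the positions in each ball $1,2,3,\dots$, and define
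$$\operatorname{load}(x)=\sum_{\text{live balls }L_v\ni x}(\text{position of }x\text{ in }L_v).$$
A vertex becomes a center when its load reaches the price. The test below always uses the current load.

```
Build:
    C ← ∅;  every L_v = (v) is live
    while some ball is live:
        Grow
        for each vertex x just appended to some ball, one at a time:
            if x is in C or load(x) ≥ K:
                add x to C
                stop every live ball L_v that contains x, and set c(v) ← x
```

**Lemma 3.** *Build computes a ball $L_v$ and a center $c(v)\in L_v$ for every $v$ in $O(\Lambda)$ time. Moreover,*
$$|C|\le\Lambda/K\qquad\text{and}\qquad\Lambda\le 3N\lceil\sqrt K\,\rceil .$$

*Proof.* At the start of each iteration of the while loop,
$$\text{every vertex has load less than }K,\text{ and every vertex of }C\text{ has load }0. \tag{2}$$
Initially all loads are $1$ and $C$ is empty. Grow raises loads only at the vertices it appends. The inner loop restores (2) at each of these and never raises a load. So (2) is maintained.

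By (2), a live ball has fewer than $K\le N$ vertices, since its size is at most the load of its last vertex. Also by (2), a live ball contains no vertex of $C$, whereas every stopped ball contains one. Hence $(*)$ holds and Lemma 2 applies. Live balls grow in every iteration, so Build terminates.

**Number of centers.** When $x$ first enters $C$, the balls it stops have total size at least $\operatorname{load}(x)\ge K$. Each ball is stopped once, so $K|C|\le\Lambda$.

**Total size.** Let $a_i$ be the number of balls of final size greater than $i$. Then $\Lambda=\sum_{i\ge0}a_i$ and $a_i\le N$. For $i\ge1$, these $a_i$ balls are live and have size $i$ at the start of iteration $i$. Each contributes $1+\dots+i$ to the total load, which is at most $NK$ by (2). Thus $a_i\cdot i(i+1)/2\le NK$. With $k=\lceil\sqrt K\,\rceil$,
$$\Lambda\le Nk+\sum_{i\ge k}\frac{2NK}{i(i+1)}=Nk+\frac{2NK}{k}\le 3Nk .$$

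**Time.** The calls to Grow take $O(\Lambda)$ time by Lemma 2. Appending a vertex changes one load, and stopping $L_v$ changes $|L_v|$ loads. Each vertex $x$ keeps a list of the balls it has joined. When the test succeeds at $x$, we scan this list, stop the balls on it that are still live, and empty it. Each of the $\Lambda$ list entries is scanned at most once. $\blacksquare$

## 6. Proof of Theorem 1

Run Build with $K=\lfloor\log_2N\rfloor+1$, and then run Search. By Lemma 3, $|C|\log_2 N\le\Lambda$ and $\Lambda=O(N\sqrt{\log N})$. By Lemmas 1 and 3, we obtain all distances from $s$ in time
$$O(\Lambda+|C|\log N)=O(N\sqrt{\log N})=O(m\sqrt{\log n}),$$
since $N=2m\le n^2$.

A shortest-path tree of the original graph takes $O(m)$ further time: run a breadth-first search from $s$ along the arcs $(u,v)$ that satisfy $d(s,u)+w(u,v)=d(s,v)$ for the original weights and distances. $\blacksquare$

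**Remark on space.** Theorems A and 1 bound only time. The table in Lemma 2 spans $O(N^2)$ addresses, of which only $O(\Lambda)$ are touched. As in [KK26], each row can be replaced by a dictionary, which reduces the space to $O(m\sqrt{\log n})$. Every ball has at most $K$ vertices, so a row holds $O(K)$ keys and is accessed $O(K)$ times. Either of the following dictionaries keeps the time bound.

* The deterministic word-RAM dictionary of [PT14] takes linear space and constant time per operation on sets of polylogarithmic size.
* Alternatively, give each row a chained hash table that doubles when full, with independently chosen universal hash functions. The sequence of accesses does not depend on these functions. So the costs of the rows are independent, each is $O(K^2)$ in the worst case, and their sum has expectation $O(\Lambda)$. By Hoeffding's inequality, the sum exceeds its expectation by $N$ with probability at most $\exp(-\Omega(N/K^4))$.
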